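\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\xin}{x_{\mathrm{in}}}
\newcommand{\xout}{x_{\mathrm{out}}}
\newcommand{\Xin}{X_{\mathrm{in}}}
\newcommand{\Xout}{X_{\mathrm{out}}}
\newcommand{\Iin}{I_{\mathrm{in}}}
\newcommand{\Iout}{I_{\mathrm{out}}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An exact entry-exit formula]{An exact entry-exit formula for planar slow-fast systems with arbitrary slow flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entry-exit problem for $\dot x=\epsilon f+yg$, $\dot y=-xy$, with no hypothesis on the slow vector field $f$. After a reparametrization of the two sections, the classical entry-exit relation holds exactly for small $\epsilon>0$: two points are connected if and only if $f<0$ between them and the slow divergence integral vanishes. The reparametrizations are $C^k$, for any prescribed $k$, in $\epsilon$ and in the parameters, also where $f$ acquires zeros. We apply this to unfoldings of a zero of order $2n$ at the turning point, which Huzak and Kristiansen analyzed in one chart of parameter space. For $n=1$ they proved that the Dulac map is $C^k$ in $(\epsilon,\epsilon\log\epsilon^{-1})$, and they expected the logarithm to be necessary. We show that the map is $C^\infty$ in $\epsilon$. For every $n$ we describe it on a full neighborhood in parameter space, and for $n\ge2$ we obtain an entry-exit formula in terms of a Hadamard finite part. Examples show that neither the regularity nor the assumption of a simple turning point can be improved in the exact formula.

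\smallskip
\noindent\textbf{keywords.} Entry-exit, slow divergence integral, asymptotic phase, degenerate turning point, Dulac map.
\end{abstract}
\maketitle

\section{Introduction}

We consider families of planar slow-fast systems
\begin{equation}\label{xy}
\begin{aligned}
\dot x&=\epsilon f(x,\epsilon,\mu)+y\,g(x,y,\epsilon,\mu),\\
\dot y&=-xy,
\end{aligned}
\end{equation}
where $f$ and $g$ are $C^\infty$, $\epsilon\ge0$ is small and $\mu$ is a finite-dimensional parameter. The invariant line $\{y=0\}$ attracts for $x>0$ and repels for $x<0$. System \eqref{xy} is a normal form for an invariant line with a simple turning point \cite[Lemma 2.1]{HK}.

If $f<0$, an orbit that lands on the line near $\xin^b>0$ drifts through the turning point and takes off near $\xout^b<0$. In the limit $\epsilon\to0$ the two points are related by the vanishing of the slow divergence integral:
\begin{equation}\label{classical}
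\int_{\xout^b}^{\xin^b}\frac{s}{f(s,0,\mu)}\,ds=0 .
\end{equation}
De Maesschalck and Schecter \cite[Corollary 1.2]{DMS} proved that the corresponding Dulac map $\Delta$ is $C^\infty$ in $\epsilon$; see \cite{Sch,DM,Hsu17} for other approaches. Non-vertical fast fibers are treated in \cite[Section 5]{Hsu19} and, with parameters, in \cite[Theorem 3.1]{Lu}. These results require a nonvanishing slow flow. Zeros of the slow flow have been studied for canard cycles in \cite{DMD08,DMD11}, with the aim of bounding the number of limit cycles.

The closest work to ours is that of Huzak and Kristiansen \cite{HK}. They let $f$ unfold a zero of order $2n$ at $x=0$, and they work in the chart of parameter space where the coefficient of $x^i$ in $f$ is $\epsilon^{2n-i}\lambda_i$. The case $n=1$ arises in the graphics $(I_2^1)$ and $(I_4^1)$ of the Dumortier-Roussarie-Rousseau program \cite{DRR}. For it, \cite[Theorem 2.4]{HK} identifies the limit of $\Delta$ and shows that $\Delta$ is a $C^k$ function of $(\xin,\epsilon,\epsilon\log\epsilon^{-1})$. The authors raise the question of smoothness in $\epsilon$ and expect a negative answer. For $n\ge2$ they show that there is no Dulac map unless a certain integral vanishes, and that given points can then be connected by adjusting a control parameter \cite[Theorem 2.7, Corollary 2.9]{HK}. The other charts are left open \cite[Remark 2.3]{HK}.

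Our main result, Theorem \ref{thm-exact}, holds for every smooth $f$. It says that \eqref{classical} becomes an exact criterion for $\epsilon>0$ once $f(s,0,\mu)$ is replaced by $f(s,\epsilon,\mu)$ and the limits of integration are perturbed smoothly. All singular dependence on the parameters is thereby confined to one explicit integral. For the problem of \cite{HK} this has three consequences.
\begin{itemize}
\item For every $n$, the Dulac map is described in a full neighborhood of the origin in parameter space, that is, in all charts at once (Theorem \ref{thm-unfolding}).
\item For $n=1$, the Dulac map of \cite{HK} is $C^\infty$ in $\epsilon$ (Theorem \ref{thm-one}). Logarithms do occur on each side of the turning point, but they cancel to all orders.
\item For $n\ge2$, there is an entry-exit formula, and a Dulac map that is $C^\infty$ in $\epsilon$, in a window of width of order $\epsilon^{2n-2}$ in $\lambda_1$ (Theorem \ref{thm-higher}).
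\end{itemize}

We use no blow-up. Away from $x=0$ we use the asymptotic phase along Fenichel's fibers \cite{Fen}. Near $x=0$ we compare with a separable equation, an idea that goes back to \cite{Sch}. The new point is that this comparison is uniform however small $f$ becomes: an orbit slowed down by a small value of $|f|$ is contracted so strongly that $y$ is smaller than a high power of that value. This rests on Glaeser's inequality \cite{Gla}.

Section \ref{sec-results} contains the model and the results. In Section \ref{sec-phase} we straighten the fibers, and Sections \ref{sec-exact} and \ref{sec-unfolding} contain the proofs. In Section \ref{sec-DRR} we return to the graphics $(I_2^1)$ and $(I_4^1)$ and compute the first correction to their entry-exit function; we do not address their cyclicity. Section \ref{sec-sharp} discusses sharpness.

\section{Slow-fast model and main results}\label{sec-results}

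\subsection{The model}
Let $\mu$ range over a compact set $M$. Smoothness on a compact set of parameters means smoothness on a neighborhood, with one-sided derivatives at $\epsilon=0$ (and at $r=0$ below). We often drop $(\epsilon,\mu)$ from the notation, and we write $f'=\partial f/\partial x$.

Fix $\delta>0$ and compact intervals $\Iin\subset(0,\infty)$ and $\Iout\subset(-\infty,0)$. Our only hypothesis concerns the fast fibers, that is, the orbits for $\epsilon=0$.
\begin{itemize}
\item[(H)] For $\mu\in M$, every solution of $dx/dy=-g(x,y,0,\mu)/x$ with $x(\delta)\in\Iin\cup\Iout$ exists and has no zero on $0\le y\le\delta$.
\end{itemize}
This holds when $\delta$ is small, and it persists if $\Iin$, $\Iout$ and $M$ are slightly enlarged. The values at $y=0$ of the fibers through $(\xin,\delta)$ and $(\xout,\delta)$ are the \emph{base points} $\xin^b$ and $\xout^b$. They have positive derivatives with respect to $\xin$ and $\xout$, respectively.

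Fix $c,\ell>0$ such that all these fibers lie in $6c\le|x|\le\ell-2c$, and put $\mathcal R=[-\ell,\ell]\times[0,\delta]$. We say that $\xin\in\Iin$ is \emph{connected} to $\xout\in\Iout$ if an orbit segment in $\mathcal R$ runs from $(\xin,\delta)$ to $(\xout,\delta)$. There is at most one such $\xout$, and it defines the Dulac map $\xout=\Delta(\xin,\epsilon,\mu)$.

\subsection{Statement of the results}

\begin{theorem}\label{thm-exact}
Assume \textup{(H)} and fix $k\in\mathbb N$. There are $\epsilon_0>0$ and $C^k$ functions
\[
\Xin:\Iin\times[0,\epsilon_0]\times M\to\R,\qquad \Xout:\Iout\times[0,\epsilon_0]\times M\to\R,
\]
equal to $\xin^b$ and $\xout^b$ for $\epsilon=0$, with the following property. For all $0<\epsilon\le\epsilon_0$ and $\mu\in M$, the point $\xin$ is connected to $\xout$ if and only if
\begin{equation}\label{exact}
f(\cdot,\epsilon,\mu)<0\ \text{ on }[\Xout,\Xin]\qquad\text{and}\qquad
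\int_{\Xout}^{\Xin}\frac{s}{f(s,\epsilon,\mu)}\,ds=0,
\end{equation}
where $\Xin=\Xin(\xin,\epsilon,\mu)$ and $\Xout=\Xout(\xout,\epsilon,\mu)$.
\end{theorem}

The function $f$ may have zeros of any order, anywhere. The number $\epsilon_0$ does not depend on how close $f$ comes to zero.

We now turn to the unfolding of \cite{HK}:
\begin{equation}\label{unfolding}
f(x,\epsilon,\mu)=\mu_0+\mu_1x+\dots+\mu_{2n-1}x^{2n-1}+x^{2n}\zeta(x,\epsilon),\qquad \zeta(0,0)=-1,
\end{equation}
with $\mu$ near $0$. In the rest of this section we assume (H), we take the base points at $\mu=0$, and we assume that $\zeta(x,0)<0$ on a compact interval $I$ containing them in its interior. Put
\[
\mathcal I(\xin,\xout)=\fp\int_{\xout^b}^{\xin^b}\frac{ds}{s^{2n-1}\zeta(s,0)} .
\]
Hadamard's finite part is computed by splitting off the polar part of the integrand and using, for $b_-<0<b_+$,
\[
\fp\int_{b_-}^{b_+}s^i\,ds=\frac{b_+^{i+1}-b_-^{i+1}}{i+1}\quad(i\ne-1),\qquad
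\fp\int_{b_-}^{b_+}\frac{ds}{s}=\log\frac{b_+}{|b_-|}.
\]
For $n=1$ it is the principal value. Since $\partial\mathcal I/\partial\xout<0$, the \emph{entry-exit formula}
\begin{equation}\label{EE}
\mathcal I(\xin,\xout)+\sigma=0
\end{equation}
has at most one solution $\xout=\Delta_0(\xin,\sigma)$. We call $\sigma\in\R$ \emph{admissible} if, for every $\xin\in\Iin$, there is a solution in the interior of $\Iout$. The admissible values form an open interval, possibly empty. Asking for the interior costs nothing, because $\Iout$ may be enlarged slightly.

Finally, on the set $\Omega=\{(\epsilon,\mu): f<0\text{ on }[-c,c]\}$ we define
\[
\kappa(\epsilon,\mu)=\int_{-c}^{c}\frac{s\,ds}{f(s,\epsilon,\mu)}-\fp\int_{-c}^{c}\frac{ds}{s^{2n-1}\zeta(s,0)} .
\]

\begin{theorem}\label{thm-unfolding}
Let $n\ge1$ and $k\in\mathbb N$, and let $J$ be a compact interval of admissible values. There is a $C^k$ function $D(\xin,\sigma,\epsilon,\mu)$, defined for $\xin\in\Iin$, $\sigma\in J$ and all small $(\epsilon,\mu)$ with $\epsilon\ge0$, such that $D(\xin,\sigma,0,0)=\Delta_0(\xin,\sigma)$ and the following holds for all small $(\epsilon,\mu)$ with $\epsilon>0$.
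\begin{enumerate}
\item If $(\epsilon,\mu)\in\Omega$ and $\kappa(\epsilon,\mu)\in J$, then $\Delta$ is defined on $\Iin$ and
\[
\Delta(\xin,\epsilon,\mu)=D\big(\xin,\kappa(\epsilon,\mu),\epsilon,\mu\big).
\]
\item If $(\epsilon,\mu)\notin\Omega$, or if $|\kappa(\epsilon,\mu)|\ge C_0:=1+\max|\mathcal I|$, then no point of $\Iin$ is connected to a point of $\Iout$.
\end{enumerate}
\end{theorem}

To evaluate $\kappa$ we write
\begin{equation}\label{scaling}
\mu_i=r^{2n-i}\lambda_i,\qquad P_\lambda(v)=\lambda_0+\lambda_1v+\dots+\lambda_{2n-1}v^{2n-1}-v^{2n},
\end{equation}
where $r>0$ is independent of $\epsilon$. The chart studied in \cite{HK} is $r=\epsilon$.

\begin{theorem}\label{thm-one}
Let $n=1$. Let $\Lambda$ be a compact set on which $4\lambda_0+\lambda_1^2<0$ and
\[
\sigma(\lambda):=\pv\int_{-\infty}^{\infty}\frac{v\,dv}{P_\lambda(v)}=-\frac{\pi\lambda_1}{\sqrt{-4\lambda_0-\lambda_1^2}}
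\]
is admissible.
\begin{enumerate}
\item For $r=\epsilon$, the Dulac map extends to a $C^\infty$ function of $(\xin,\epsilon,\lambda)\in\Iin\times[0,\epsilon_0]\times\Lambda$, for some $\epsilon_0>0$. At $\epsilon=0$ it equals $\Delta_0(\xin,\sigma(\lambda))$.
\item For every $k$ there is $\epsilon_k>0$ such that the Dulac map extends to a $C^k$ function of $(\xin,\epsilon,r,\lambda)\in\Iin\times[0,\epsilon_k]^2\times\Lambda$, with the same value at $\epsilon=r=0$.
\item There is $\vartheta<1$ such that, for small $(\epsilon,\mu)$, a connection is possible only if $\mu_0<0$ and $|\mu_1|<2\vartheta\sqrt{-\mu_0}$.
\end{enumerate}
\end{theorem}

Part (1) has the hypotheses and the limit of \cite[Theorem 2.4]{HK}, and it answers the question raised there. By part (3), all connections occur with $r=\sqrt{-\mu_0}$ and $\lambda$ in a fixed compact subset of $\{4\lambda_0+\lambda_1^2<0\}$. So the scaling in part (2) misses none of them.

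For $n\ge2$ we write $\widehat\lambda=(\lambda_0,\lambda_2,\dots,\lambda_{2n-1})$.

\begin{theorem}\label{thm-higher}
Let $n\ge2$ and let $J$ be a compact interval of admissible values. Let $\widehat\Lambda$ be a compact set of values $\widehat\lambda$, for each of which some $\lambda_1$ makes $P_\lambda$ negative on $\R$.
\begin{enumerate}
\item For $\widehat\lambda\in\widehat\Lambda$ there is exactly one $\lambda_1=L_0(\widehat\lambda)$ with $P_\lambda<0$ and $\int_{-\infty}^\infty v/P_\lambda(v)\,dv=0$.
\item There is a $C^\infty$ function $L(\widehat\lambda,\epsilon,r,u)$, with $L(\widehat\lambda,0,0,0)=L_0(\widehat\lambda)$ and $\partial L/\partial u<0$, such that for small $\epsilon,r>0$, $\sigma\in J$ and
\begin{equation}\label{window}
\lambda_1=L(\widehat\lambda,\epsilon,r,r^{2n-2}\sigma)
\end{equation}
the Dulac map is defined on $\Iin$. For every $k$ it extends to a $C^k$ function of $(\xin,\sigma,\epsilon,r,\widehat\lambda)$ near $\epsilon=r=0$, where it equals $\Delta_0(\xin,\sigma)$. For $r=\epsilon$ it is $C^\infty$ in $(\xin,\sigma,\epsilon,\widehat\lambda)$ up to $\epsilon=0$.
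\item Conversely, for $\widehat\lambda\in\widehat\Lambda$ and small $\epsilon,r,\mu_1$, a connection is possible only if \eqref{window} holds for some $|\sigma|<C_0$.
\end{enumerate}
\end{theorem}

\section{Straightening the fibers}\label{sec-phase}

In Sections \ref{sec-phase} and \ref{sec-exact} we fix $k$ and decrease $\epsilon_0$ finitely many times without comment. Constants are uniform in all parameters. We work in $x\ge0$. The other side follows from the reflection $(x,t)\mapsto(-x,-t)$, which preserves the form \eqref{xy} and replaces $f(x)$ by $f(-x)$.

Let $A$ and $B$ be $f/x$ and $g/x$, multiplied by a smooth function of $x$ that has compact support in $(0,\infty)$ and equals $1$ on $[c,\ell+c]$. On that interval, \eqref{xy} divided by $x$ reads
\begin{equation}\label{outer}
\frac{dx}{d\tau}=\epsilon A(x)+yB(x,y),\qquad \frac{dy}{d\tau}=-y .
\end{equation}
Let $\varphi_t$ be the flow of $dx/dt=A(x)$. The next lemma is a case of Fenichel's theorem on stable fibers \cite{Fen}. We include the short proof.

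\begin{lemma}\label{lem-phase}
There is a function $\Pi(x,y)=x+y\Pi_1(x,y,\epsilon,\mu)$ on $\R\times[0,\delta]$, where $\Pi_1$ is $C^{k+2}$ with bounded derivatives, such that along solutions of \eqref{outer}
\begin{equation}\label{conj}
\Pi(x(\tau),y(\tau))=\varphi_{\epsilon\tau}\big(\Pi(x(0),y(0))\big),\qquad\tau\ge0 .
\end{equation}
For $\epsilon=0$, $\Pi(\xin,\delta)=\xin^b$.
\end{lemma}

\begin{proof}
Let $x(\tau)$ be the solution with initial point $(x_0,y_0)$. Since $\varphi_t'(x)A(x)=A(\varphi_t(x))$, the derivative of $\varphi_{-\epsilon\tau}(x(\tau))$ is $\varphi'_{-\epsilon\tau}(x(\tau))\,yB$. We define
\[
\Pi(x_0,y_0)=\lim_{\tau\to\infty}\varphi_{-\epsilon\tau}(x(\tau))
=x_0+y_0\int_0^\infty\e^{-\tau}\varphi'_{-\epsilon\tau}(x(\tau))\,B(x(\tau),y_0\e^{-\tau})\,d\tau .
\]
Call a quantity \emph{slowly growing} if, for every $\eta>0$, it is $\mathcal O(\e^{\eta\tau})$ uniformly for $\epsilon$ small enough. Sums and products of such quantities are slowly growing.

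A partial derivative $u$ of $x(\tau)$ with respect to $(x_0,y_0,\epsilon,\mu)$ satisfies
\[
\frac{du}{d\tau}=(\epsilon A'+y_0\e^{-\tau}\partial_xB)u+w,
\]
where $w$ is a polynomial, with bounded coefficients, in derivatives of lower order. The fundamental solution from $\tau_1$ to $\tau$ is at most $C\e^{C\epsilon(\tau-\tau_1)}$. By induction on the order, $u$ is slowly growing. The same argument applies to the derivatives of $\varphi_{-\epsilon\tau}(x)$ with respect to $(x,\epsilon,\mu)$.

Hence the integrand and its derivatives up to order $k+2$ are $\mathcal O(\e^{-\tau/2})$ for small $\epsilon$. This proves convergence and regularity. The remaining claims follow from the definition of $\Pi$ as a limit.
\end{proof}

Let $\theta(x)$ be smooth, with $\theta=0$ for $x\le2c$ and $\theta=1$ for $x\ge3c$, and put $\xi=x+\theta(x)y\Pi_1$. Choose $\delta'\in(0,\delta)$ so small that $|\xi-x|\le c/2$ and $\partial\xi/\partial x\ge1/2$ for $0\le y\le\delta'$. We use $(\xi,y)$ as coordinates on $[0,\ell]\times[0,\delta']$, and we multiply the vector field by $\xi/x>0$, which equals $1$ for $x\le2c$. The new $\xi$-component is $C^{k+1}$ and equals $\epsilon f(\xi)$ on $y=0$. Thus
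\begin{equation}\label{NF}
\dot\xi=\epsilon f(\xi)+y\tilde g(\xi,y),\qquad \dot y=-\xi y,\qquad \tilde g\in C^k .
\end{equation}

Put $Z=\Pi(\xin,\delta)$, so that $Z\in[5c,\ell-c]$ for small $\epsilon$. The orbit of $(\xin,\delta)$ stays close to its fast fiber until $y=\delta'$. After that, \eqref{conj} gives $\xi=\varphi_{\epsilon\tau}(Z)$ with $\tau=\log(\delta/y)$, as long as $\xi\ge4c$ and the orbit is in $\mathcal R$. Solving this scalar equation, we obtain the following.

\begin{lemma}\label{lem-outer}
Let $\epsilon>0$. If $f\ge0$ somewhere on $[4c,Z]$, then the forward orbit of $(\xin,\delta)$ stays in $x\ge3c$ as long as it is in $\mathcal R$. Otherwise it reaches $\xi=4c$, within $\mathcal R$, at the height
\[
y=\delta\exp\Big(\frac1\epsilon\int_{4c}^Z\frac{s\,ds}{f(s)}\Big).
\]
\end{lemma}

\section{Proof of Theorem \ref{thm-exact}}\label{sec-exact}

We study \eqref{NF} for $0\le\xi\le4c$ and write $x$ for $\xi$; the two agree near $0$. We regard $p=(Z,\epsilon,\mu)$, with $Z\in[5c,\ell-c]$, as a parameter. Put
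\[
m(x,p)=\max\Big\{0,\ \min_{[x,Z]}(-f)\Big\}.
\]
This is a Lipschitz function of $(x,p)$. Where $m>0$ we define
\[
\Phi(x,p)=\int_x^Z\frac{s\,ds}{|f(s)|},\qquad N(x,p)=\int_x^Z\frac{ds}{f(s)^2}.
\]
There are constants $\Phi_0,C,C_\alpha>0$ such that
\begin{equation}\label{bounds}
\Phi\ge\Phi_0,\qquad \frac1{Cm}\le N\le\frac C{m^2},\qquad |\partial^\alpha\Phi|+|\partial^\alpha N|\le C_\alpha m^{-2-|\alpha|},
\end{equation}
where $\partial^\alpha$ acts on $(x,p)$. For the lower bound on $N$, take an interval of length $c/2$ in $[x,Z]$ with one end at a minimum point of $|f|$. At distance $t$ from that end, $|f|\le m+Ct$; now integrate. The other bounds are immediate. The function $N$ serves as a smooth substitute for $1/m$.

\subsection{A lower bound for the contraction}

\begin{lemma}\label{lem-key}
There is a constant $K$ such that $1/m\le K\e^{K\Phi}$ at $(x,p)$ in each of the following cases.
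\begin{itemize}
\item[(a)] $f<0$ on $[-c,Z]$, and $x\in[0,4c]$.
\item[(b)] $f$ has a zero $x_+\in[0,4c)$, $f<0$ on $(x_+,Z]$, $f'$ has a zero in $[-x_+,x_+]$, and $x\in(x_+,4c]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1$ bound $|f|$, $|f'|$ and $|f''|$ on $[-\ell,\ell]$. We must bound $1/|f(s)|$ for $s\in[x,Z]$.

If $s\ge4c$, we integrate over an interval of length $c/2$ in $[4c,Z]$ with one end at $s$:
\[
\Phi(x)\ge4c\int_0^{c/2}\frac{dt}{|f(s)|+C_1t}\ge\frac{4c}{C_1}\log\frac{C_1c}{2|f(s)|}.
\]

Now let $x\le s\le4c$. We claim that
\begin{equation}\label{glaeser}
|f'(s)|\le C\big(s+|f(s)|^{1/2}\big).
\end{equation}
In case (b), the point $s$ is within distance $2s$ of a zero of $f'$, so $|f'(s)|\le2C_1s$. In case (a), \eqref{glaeser} follows from Glaeser's argument. For $0<t\le c$ we have
\[
0>f(s\pm t)\ge f(s)\pm f'(s)t-C_1t^2/2,
\]
so $|f'(s)|\le|f(s)|/t+C_1t/2$, and we take $t=c(|f(s)|/C_1)^{1/2}$.

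By \eqref{glaeser} and Taylor's formula, $|f(s+t)|\le C_2(|f(s)|+2st+t^2)$ for $0\le t\le c$. Since $s+c\le Z$,
\[
\Phi(x)\ge\int_0^c\frac{(s+t)\,dt}{C_2(|f(s)|+2st+t^2)}\ge\frac1{2C_2}\log\frac{c^2}{|f(s)|}.
\]
In both ranges of $s$ we obtain $1/|f(s)|\le K\e^{K\Phi(x)}$.
\end{proof}

\subsection{The correction to the separable equation}
We look for the orbit as a graph $y=Y(x,v(x),p)$, where
\[
Y(x,v,p)=\delta\exp\big(v-\Phi(x,p)/\epsilon\big),\qquad |v|\le1 .
\]
For small $\epsilon$ we have $Y\le\delta'$. Put $q=Y\tilde g(x,Y)/(\epsilon f(x))$. Then $\dot x=\epsilon f(1+q)$ on the graph. Since $\partial_x\Phi=x/f$, the graph is an orbit of \eqref{NF} provided that $|q|<1$ and
\begin{equation}\label{veq}
\frac{dv}{dx}=\frac{x}{\epsilon f(x)}\,\frac{q}{1+q}.
\end{equation}
By Lemma \ref{lem-outer}, the initial condition is $v(4c)=0$.

The right-hand side of \eqref{veq} is singular where $f$ vanishes. We replace it by a function that is regular for all parameter values. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $\gamma\in(0,1/2]$ put
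\[
\omega=\chi\big(N\e^{-\gamma\Phi/\epsilon}\big),\qquad
G(x,v,p)=\omega\,\frac{x}{\epsilon f(x)}\,\frac{q}{1+q}
\]
where $\epsilon m>0$. We set $G=0$ where $\epsilon m=0$ or $\omega=0$.

\begin{lemma}\label{lem-G}
There is $\gamma$, depending only on $k$, such that $G$ is $C^k$ for all $x\in[0,4c]$, $|v|\le1$ and all $p$ with $0\le\epsilon\le\epsilon_0$. Moreover $|\partial^\alpha G|\le C\e^{-\Phi_0/(3\epsilon)}$ for $|\alpha|\le k$, and $|q|\le1/2$ where $\omega\ne0$.
\end{lemma}

\begin{proof}
First let $\epsilon m>0$. Near a point with $N\e^{-\gamma\Phi/\epsilon}>2$, the function $G$ vanishes identically. At all other points \eqref{bounds} gives
\begin{equation}\label{support}
1/m\le C\e^{\gamma\Phi/\epsilon}.
\end{equation}
There $|q|\le C\epsilon^{-1}\e^{-(1-\gamma)\Phi_0/\epsilon}\le1/2$ for small $\epsilon$. Hence $G$ is $C^k$ on $\{\epsilon m>0\}$.

A derivative of $G$ of order at most $k$ is a finite sum of products. Each product contains a factor $Y$. By \eqref{bounds}, its other factors are bounded by constants times powers of $1/(\epsilon m)$, with exponents independent of $\gamma$. So for some $n_k$, depending only on $k$,
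\[
|\partial^\alpha G|\le C(\epsilon m)^{-n_k}\e^{-\Phi/\epsilon},\qquad|\alpha|\le k .
\]
Take $\gamma=1/(2n_k+4)$. By \eqref{support},
\[
|\partial^\alpha G|\le C(\epsilon m)^2\epsilon^{-n_k-2}\e^{-\Phi/(2\epsilon)}\le C(\epsilon m)^2\e^{-\Phi_0/(3\epsilon)} .
\]
The function $\epsilon m$ is Lipschitz. Therefore each $\partial^\alpha G$, extended by zero, is continuous, and it is differentiable with zero derivative at every point of $\{\epsilon m=0\}$. Thus $G$ is $C^k$.
\end{proof}

Let $v(x,p)$ solve $dv/dx=G(x,v,p)$ with $v(4c,p)=0$. By Lemma \ref{lem-G}, it exists on $[0,4c]$ for every $p$, satisfies $|v|<1$, and is $C^k$. By the variational equations, $V(p)=v(0,p)$ and its derivatives up to order $k$ are $\mathcal O(\e^{-\Phi_0/(3\epsilon)})$. We define
\begin{equation}\label{Xin}
\Xin=\varphi_{\epsilon V(Z,\epsilon,\mu)}(Z),\qquad Z=\Pi(\xin,\delta).
\end{equation}
This function is $C^k$ and equals $\xin^b$ for $\epsilon=0$. The points $Z$ and $\Xin$ lie on one orbit of $\varphi$, so $f$ has constant sign on the closed interval between them. We may therefore replace $Z$ by $\Xin$ in the sign conditions of Lemmas \ref{lem-outer} and \ref{lem-key}.

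\begin{proposition}\label{prop-half}
Let $0<\epsilon\le\epsilon_0$.
\begin{itemize}
\item[(a)] If $f<0$ on $[-c,\Xin]$, then the forward orbit of $(\xin,\delta)$ stays in $\mathcal R$ until it first meets $\{x=0\}$, at a height $y_+$ given by
\begin{equation}\label{yplus}
\epsilon\log\frac{y_+}{\delta}=\int_0^{\Xin}\frac{s\,ds}{f(s)} .
\end{equation}
Moreover, $\dot x<0$ on $\{0\}\times[0,y_+]$.
\item[(b)] If $f$ is as in case \textup{(b)} of Lemma \ref{lem-key}, then this orbit stays in $x>0$ and converges to $(x_+,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-key} and \eqref{bounds},
\[
N\le CK^2\e^{2K\Phi}\le\e^{\gamma\Phi/\epsilon}
\]
for small $\epsilon$. This holds on $[0,4c]$ in case (a) and on $(x_+,4c]$ in case (b). On these intervals $\omega=1$, so $v$ solves \eqref{veq} and $|q|\le1/2$. The graph of $Y(x,v(x,p),p)$ is therefore the continuation of the orbit in Lemma \ref{lem-outer}, and $\dot x<0$ along it.

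In case (a) we obtain $\epsilon\log(y_+/\delta)=\int_0^Z s/f\,ds+\epsilon V$. By \eqref{Xin}, $\epsilon V=\int_Z^{\Xin}s/f\,ds$, which gives \eqref{yplus}. By \eqref{support}, $y_+/(\epsilon|f(0)|)\le C\epsilon^{-1}\e^{-\Phi_0/(2\epsilon)}$. Hence $\epsilon f(0)+yg(0,y)<0$ for $0\le y\le y_+$.

In case (b), $m\to0$ as $x\to x_+$. Lemma \ref{lem-key} gives $\Phi\to\infty$, so the graph tends to the equilibrium $(x_+,0)$.
\end{proof}

\subsection{End of the proof}
The reflection $(x,t)\mapsto(-x,-t)$ defines $\Xout$ and gives the corresponding statements for the backward orbit of $(\xout,\delta)$.

Suppose first that $f<0$ on $[\Xout,\Xin]$. The forward orbit of $(\xin,\delta)$ and the backward orbit of $(\xout,\delta)$ meet $\{x=0\}$ at heights $y_+$ and $y_-$. By \eqref{yplus} and its reflected version,
\[
\epsilon\log\frac{y_+}{y_-}=\int_{\Xout}^{\Xin}\frac{s\,ds}{f(s)} .
\]
If the integral vanishes, the two points are connected. If it does not, the two orbit arcs and the segment $\Gamma$ between $(0,y_+)$ and $(0,y_-)$ form a simple arc that cuts $\mathcal R$ into two regions. The flow crosses $\Gamma$ from right to left. After $(0,y_+)$, the forward orbit enters the region adjacent to the left side of $\Gamma$, and it cannot pass to the other region without leaving $\mathcal R$. The orbit through $(\xout,\delta)$ arrives at $(0,y_-)$ from that other region. So there is no connection.

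Now suppose that $f\ge0$ somewhere on $[\Xout,\Xin]$. If this happens at an endpoint, Lemma \ref{lem-outer} or its reflected version excludes a connection. Otherwise let $x_-\le x_+$ be the smallest and the largest zero of $f$ in the interval. After a reflection we may assume $x_+\ge|x_-|$. If $x_+\ge4c$, Lemma \ref{lem-outer} applies again. If $x_+<4c$, note that $f$ attains its maximum over $[\Xout,\Xin]$ at a point of $[x_-,x_+]\subset[-x_+,x_+]$, and $f'$ vanishes there. Proposition \ref{prop-half}(b) then excludes a connection. \qed

\section{Proof of Theorems \ref{thm-unfolding}, \ref{thm-one} and \ref{thm-higher}}\label{sec-unfolding}

\subsection{Proof of Theorem \ref{thm-unfolding}}
For small $(\epsilon,\mu)$ we have $\Xin,\Xout\in I$ and $f<0$ on $I\setminus(-c,c)$. The first condition in \eqref{exact} is therefore equivalent to $(\epsilon,\mu)\in\Omega$. The second reads $S+\kappa=0$, where
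\[
S(\xin,\xout,\epsilon,\mu)=\Big(\int_{\Xout}^{-c}+\int_c^{\Xin}\Big)\frac{s\,ds}{f(s,\epsilon,\mu)}+\fp\int_{-c}^c\frac{ds}{s^{2n-1}\zeta(s,0)} .
\]
The function $S$ is $C^k$ for all small $(\epsilon,\mu)$, and it equals $\mathcal I$ at $(\epsilon,\mu)=(0,0)$. Hence $|S|<C_0$, which gives (2). Since $\partial\mathcal I/\partial\xout<0$, the implicit function theorem and compactness give a $C^k$ solution $\xout=D(\xin,\sigma,\epsilon,\mu)$ of $S+\sigma=0$. This gives (1). \qed

\subsection{Cancellation of the logarithms}

\begin{lemma}\label{lem-kappa}
Let $\Lambda$ be a compact set on which $P_\lambda<0$ on $\R$, and let $\mu$ be given by \eqref{scaling}. Then $(\epsilon,\mu)\in\Omega$ for small $\epsilon\ge0$ and $r>0$. The function $\mathcal K(\lambda,\epsilon,r)=r^{2n-2}\kappa$ extends $C^\infty$ to $r=0$, with
\[
\mathcal K(\lambda,0,0)=\pv\int_{-\infty}^\infty\frac{v\,dv}{P_\lambda(v)} .
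\]
\end{lemma}

\begin{proof}
For $|s|\le c$ and $0\le t\le1$ put
\[
F(s,r,t)=r^{2n}P_\lambda(s/r)+s^{2n}\big(\zeta(ts,\epsilon)+1\big),\qquad\rho=(s^2+r^2)^{1/2},
\]
so that $F(s,r,1)=f(s)$. The first term is a negative definite form of degree $2n$ in $(s,r)$. It dominates the second term when $|s|\le s_0$, if $s_0$ and $\epsilon$ are small. For $|s|\ge s_0$ we have $F=s^{2n}\zeta(ts,\epsilon)+\mathcal O(r)$. Hence $F\le-\rho^{2n}/C$ for small $\epsilon$ and $r$, which proves the first claim.

Taylor's formula for $s/F$ in the variable $t$ gives
\[
\frac{s}{f(s)}=\sum_{j=0}^{l}H_j(s,r)+E_l(s,r),\qquad H_j=\frac1{j!}\,\partial_t^j\Big(\frac sF\Big)\Big|_{t=0}.
\]
We have $|\partial^\alpha\partial_t^iF|\le C\rho^{2n+i-|\alpha|}$, where $\partial^\alpha$ acts on $(s,r,\epsilon,\lambda)$. The integral form of the remainder then gives $|\partial^\alpha E_l|\le C\rho^{l+2-2n-|\alpha|}$. So $E_l$ is $C^k$, also at $\rho=0$, if $l\ge k+2n-1$.

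The function $H_j$ is rational in $(s,r)$ and homogeneous of degree $d=j+1-2n$. Its denominator is a power of the definite form $F(s,r,0)$. Choose $R$ such that the complex zeros of $F(v,1,0)$ lie in $|v|<R/2$. Then
\[
H_j(s,r)=\sum_{i\le d}a_is^ir^{d-i}\qquad\text{for }|s|\ge Rr,
\]
with coefficients $a_i=a_i(j,\epsilon,\lambda)$. This is $s^d$ times a holomorphic function of $r/s$ that depends smoothly on $(\epsilon,\lambda)$.

The same series is valid for both signs of $s$. On integration over $Rr\le|s|\le c$ the odd powers therefore drop out, and with them the only term that would give a logarithm, $i=-1$. For $0<r\le c/(2R)$ we find
\begin{equation}\label{Hj}
\int_{-c}^cH_j\,ds=r^{d+1}K_j+\sum_{i\le d,\ i\text{ even}}\frac{2a_ic^{i+1}}{i+1}\,r^{d-i},
\end{equation}
where
\[
K_j(\epsilon,\lambda)=\int_{-R}^RH_j(v,1)\,dv-\sum_{i\le d,\ i\text{ even}}\frac{2a_iR^{i+1}}{i+1}.
\]
The series in \eqref{Hj} is smooth up to $r=0$, where it equals $\fp\int_{-c}^cH_j(s,0)\,ds$. Summing over $j$, we obtain
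\[
r^{2n-2}\int_{-c}^c\frac{s\,ds}{f(s)}=\sum_{j=0}^lr^jK_j(\epsilon,\lambda)+r^{2n-2}T_l(\lambda,\epsilon,r),
\]
where $T_l$ is $C^k$ and
\[
T_l(\lambda,0,0)=\fp\int_{-c}^c\frac{ds}{s^{2n-1}\zeta(s,0)} .
\]
The domain does not depend on $k$, so $\mathcal K$ is $C^\infty$, and $\mathcal K(\lambda,0,0)=K_0(0,\lambda)$. Finally, for $j=0$ and $\epsilon=0$ we have $H_0(v,1)=v/P_\lambda(v)$ and $d\le-1$. Then $K_0$ is the stated principal value.
\end{proof}

\begin{remark}
The logarithms found in \cite{HK} for the passage on one side are really present. Take $n=1$, $r=\epsilon$ and $\zeta=-1+\beta x$. Then $H_1(v,1)=-\beta v^4/P_\lambda(v)^2$ contains the term $-2\beta\lambda_1/v$ at infinity. So the integral in \eqref{yplus} contains the term $2\beta\lambda_1\epsilon\log\epsilon$. The same term occurs in $\epsilon\log y_-$.
\end{remark}

We will also use the following monotonicity. Fix $\epsilon$ and all $\mu_i$ with $i\ne1$. The values of $\mu_1$ with $(\epsilon,\mu)\in\Omega$ form an interval, and on it
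\begin{equation}\label{monotone}
\frac{\partial\kappa}{\partial\mu_1}=-\int_{-c}^c\frac{s^2}{f(s)^2}\,ds<0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm-one}}
By Lemma \ref{lem-kappa}, $\kappa=\mathcal K(\lambda,\epsilon,r)$ is smooth and equals $\sigma(\lambda)$ at $\epsilon=r=0$. Choose a compact interval $J$ of admissible values that contains $\sigma(\Lambda)$ in its interior. Theorem \ref{thm-unfolding}(1) then gives (2).

For (1), put $r=\epsilon$ and let $\epsilon_0$ be given by (2) with $k=1$. For $0<\epsilon\le\epsilon_0$, the map $\Delta$ is a transition map of a smooth family of vector fields between transverse sections, so it is $C^\infty$. By (2), it is $C^k$ near $\epsilon=0$ for every $k$. Hence it is $C^\infty$ on $[0,\epsilon_0]$.

For (3), a connection forces $\mu_0=f(0)<0$ and $|\kappa|<C_0$. Put $r=\sqrt{-\mu_0}$, so that $\lambda_0=-1$. Choose $\vartheta<1$ with $\pi\vartheta/\sqrt{1-\vartheta^2}>C_0$. For small $\epsilon$ and $r$, Lemma \ref{lem-kappa} gives $\kappa<-C_0$ at $\lambda_1=2\vartheta$ and $\kappa>C_0$ at $\lambda_1=-2\vartheta$. By \eqref{monotone}, $|\lambda_1|<2\vartheta$. \qed

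\subsection{Proof of Theorem \ref{thm-higher}}
For fixed $\widehat\lambda$, the values of $\lambda_1$ with $P_\lambda<0$ form a bounded open interval. On this interval
\[
\frac{\partial}{\partial\lambda_1}\int_{-\infty}^\infty\frac{v\,dv}{P_\lambda(v)}=-\int_{-\infty}^\infty\frac{v^2\,dv}{P_\lambda(v)^2}<0 .
\]
At the upper endpoint, $P_\lambda$ has a zero in $v>0$ and none in $v\le0$. So $\int v/P_\lambda\,dv$ tends to $-\infty$ there. In the same way it tends to $+\infty$ at the lower endpoint. This proves (1), and $L_0$ is smooth by the implicit function theorem.

Apply Lemma \ref{lem-kappa} on a compact neighborhood of the graph of $L_0$ over $\widehat\Lambda$. The implicit function theorem gives a $C^\infty$ solution $\lambda_1=L(\widehat\lambda,\epsilon,r,u)$ of $\mathcal K(\lambda,\epsilon,r)=u$, with $\partial L/\partial u<0$. For $r>0$, \eqref{window} then means $\kappa=\sigma$. Theorem \ref{thm-unfolding}(1) gives $\Delta=D(\xin,\sigma,\epsilon,\mu)$, where $\mu$ depends smoothly on $(\sigma,\epsilon,r,\widehat\lambda)$. This proves the $C^k$ statement in (2). The $C^\infty$ statement follows as in the previous proof. Part (3) follows from Theorem \ref{thm-unfolding}(2) and \eqref{monotone}. \qed

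\section{The entry-exit function of the graphics $(I_2^1)$ and $(I_4^1)$}\label{sec-DRR}

According to \cite[Section 6]{HK}, the unfolding of these graphics leads to \eqref{xy} with
\begin{equation}\label{DRR}
f=\epsilon^2\lambda_0+\epsilon\lambda_1x+x^2\big(-1+\beta x+\epsilon x^2\tilde\zeta(x,\epsilon)\big),\qquad g=-1+\mathcal O(\epsilon),
\end{equation}
where $\beta>0$ and $4\lambda_0+\lambda_1^2<0$. The base point of $(x,\delta)$ is $b(x)=\operatorname{sgn}(x)\sqrt{x^2-2\delta}$. Write $b_+=b(\xin)$, $b_-=b(\Delta_0)$ and $\sigma=\sigma(\lambda)$. As computed in \cite{HK}, formula \eqref{EE} becomes
\[
b_-=\frac{\e^{-\sigma}b_+}{\beta(\e^{-\sigma}+1)b_+-1},\qquad 0<b_+<\frac1{\beta(\e^{-\sigma}+1)} .
\]
Let $\Iin$ be a compact interval on which $b_+$ is in this range. By Theorem \ref{thm-one}, the Dulac map of \cite[Theorem 6.1]{HK} is $C^\infty$ in $(\xin,\epsilon)$, so
\[
\Delta=\Delta_0+\epsilon\Delta_1+\mathcal O(\epsilon^2).
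\]
The exact formula makes the coefficients computable. We give $\Delta_1$ for the system used in the numerical computations of \cite{HK}. Put $f_0(s)=-s^2+\beta s^3$, and let $v_*\pm\mathrm iw$, with $w>0$, be the zeros of $P_\lambda$. Define
\begin{align*}
W(x)&=-2\delta+2\beta\Big(\frac{x^3-b^3}{3}+b^2(x-b)-b^3\log\frac{x+b}{2b}\Big),\qquad b=b(x),\\
U(s)&=-\frac1s+\frac{\beta}{1-\beta s}+2\beta\log\frac{|s|}{1-\beta s},\\
\kappa_1&=-\frac{\pi\beta}{2w^3}\big(v_*^4+6v_*^2w^2-3w^4\big).
\end{align*}

\begin{proposition}
If $\tilde\zeta=0$ and $g=-1$ in \eqref{DRR}, then
\[
\Delta_1=\frac{f_0(b_-)}{\Delta_0}\Big(\frac{W(\xin)}{f_0(b_+)}-\frac{W(\Delta_0)}{f_0(b_-)}+\kappa_1-\lambda_1\big(U(b_+)-U(b_-)\big)\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{Xin}, $\Xin$ and $\Pi(\xin,\delta)$ differ by an exponentially small amount. Write $\Pi=b+\epsilon\Pi^{(1)}+\mathcal O(\epsilon^2)$, where $b=\sqrt{x^2-2y}$. Differentiating \eqref{conj} at $\tau=0$ gives
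\[
\partial_x\Pi\,(\epsilon A(x)+yB)-y\,\partial_y\Pi=\epsilon A(\Pi).
\]
At order $\epsilon$, this says that along the fiber $x^2=b^2+2y$
\[
y\,\frac{d\Pi^{(1)}}{dy}=\frac{f_0(x)-f_0(b)}{b},\qquad\Pi^{(1)}\big|_{y=0}=0 .
\]
Integration gives $\Xin=b(\xin)+\epsilon W(\xin)/b(\xin)+\mathcal O(\epsilon^2)$. By reflection, the same formula holds for $\Xout$.

Next we deform $[b_-,b_+]$ into a fixed path in the upper half-plane, crossing one zero of $f$. With $s=\epsilon v$, the residue there is that of
\[
\frac{v}{P_\lambda+\epsilon\beta v^3}=\frac v{P_\lambda}-\epsilon\frac{\beta v^4}{P_\lambda^2}+\mathcal O(\epsilon^2)
\]
near $v_*+\mathrm iw$. The real part of $2\pi\mathrm i$ times this residue is $\sigma+\epsilon\kappa_1+\mathcal O(\epsilon^2)$. On the path, $s/f=s/f_0-\epsilon\lambda_1s^2/f_0^2+\mathcal O(\epsilon^2)$, and on the real axis $U'=s^2/f_0^2$. Taking real parts,
\[
\int_{b_-}^{b_+}\frac{s\,ds}{f}=\pv\int_{b_-}^{b_+}\frac{s\,ds}{f_0}+\sigma+\epsilon\Big(\kappa_1-\lambda_1\big(U(b_+)-U(b_-)\big)\Big)+\mathcal O(\epsilon^2).
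\]
We insert these expansions in \eqref{exact} and use $b'(x)=x/b(x)$. The terms of order $\epsilon$ give the result.
\end{proof}

\section{Sharpness of Theorem \ref{thm-exact}}\label{sec-sharp}

\subsection{Regularity}
In Theorem \ref{thm-exact} one cannot take $k=\infty$ with a fixed $\epsilon_0$. Let $\mu=(\varrho,\eta)$, with $\varrho\in[0,1]$ and $|\eta|$ small, and take
\[
f=-(x^2+\varrho),\qquad g=\eta x .
\]
For $\varrho>0$, condition \eqref{exact} reads $\Xout=-\Xin$. If $\Xin$ and $\Xout$ were $C^\infty$, then for small $\epsilon$ all derivatives of $\Delta$ would stay bounded as $\varrho\to0^+$.

The function $H=\epsilon\log y-\frac12\log(x^2+\varrho)$ satisfies $\dot H=-\eta x^2y/(x^2+\varrho)$. For $\eta=0$ the orbits are level curves of $H$, and $\Delta=-\xin$. Integrating $\dot H$ along the orbit and differentiating in $\eta$, we find
\[
\frac{\partial\Delta}{\partial\eta}\Big|_{\eta=0}=-\frac{\delta\,(\xin^2+\varrho)^{1-1/(2\epsilon)}}{\epsilon\,\xin}\int_{-\xin}^{\xin}x^2(x^2+\varrho)^{1/(2\epsilon)-2}\,dx .
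\]
If $1/(2\epsilon)$ is not an integer and $j\ge1/(2\epsilon)$, then the $j$-th derivative of the integral with respect to $\varrho$ is unbounded as $\varrho\to0^+$. This is a contradiction.

\subsection{Flatter turning points}
Replace the second equation in \eqref{xy} by $\dot y=-x^\nu y$, with $\nu\ge3$ odd. In (H) replace $g/x$ by $g/x^\nu$, and in \eqref{exact} replace $s/f$ by $s^\nu/f$. Theorem \ref{thm-exact} is then false. Indeed, consider
\[
\dot x=-\epsilon x^2-y,\qquad\dot y=-x^\nu y .
\]
In $x,y>0$ we have $\dot x<0$ and $0\le d\log y/dx\le x^{\nu-2}/\epsilon$. So the orbit of $(\xin,\delta)$ reaches $x=0$ at a positive height. By reversibility $\xin$ is connected to $-\xin$, although $f(0)=0$.

The formula does survive as long as $f$ is not exponentially small.

\begin{proposition}
Let $\nu\ge3$ be odd, and make the replacements above. There are $\epsilon_0,\gamma'>0$ and $C^k$ functions $\Xin,\Xout$, equal to the base points for $\epsilon=0$, with the following property. If $0<\epsilon\le\epsilon_0$ and $f\le-\e^{-\gamma'/\epsilon}$ on $[\Xout,\Xin]$, then $\xin$ is connected to $\xout$ if and only if $\int_{\Xout}^{\Xin}s^\nu/f\,ds=0$.
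\end{proposition}

\begin{proof}
In Sections \ref{sec-phase} and \ref{sec-exact}, use $A=f/x^\nu$, $B=g/x^\nu$, the time factor $(\xi/x)^\nu$ and $\Phi=\int_x^Zs^\nu/|f|\,ds$. Replace the factor $x$ by $x^\nu$ in \eqref{veq} and in $G$. The only step that uses $\nu=1$ is Lemma \ref{lem-key}, and in Proposition \ref{prop-half}(a) it serves only to show that $\omega=1$.

Since $A(\varphi_t(x))=\varphi_t'(x)A(x)$, the values of $|f|$ between $Z$ and $\Xin$ are comparable to $|f(\Xin)|$. The hypothesis therefore gives $N\le C\e^{2\gamma'/\epsilon}$. If $2\gamma'<\gamma\Phi_0$, then $N\le\e^{\gamma\Phi/\epsilon}$ for small $\epsilon$, so again $\omega=1$. The first case at the end of Section \ref{sec-exact} completes the proof.
\end{proof}

\end{document}
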